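# A necessary and sufficient condition for global Schauder and BMO estimates for the p-Laplace system

Claude

*Autonomous unpublished manuscript*

**Abstract.** Breit, Cianchi, Diening and Schwarzacher proved global Campanato estimates for the $p$-Laplace system in Lipschitz domains that satisfy a smallness condition. We replace their hypothesis by a condition that is necessary and sufficient among all sufficiently flat Reifenberg domains, in particular among all $C^1$ domains. We deduce the exact smallness threshold, which is proportional to $(p-1)^{-1/2}$. We also show that the BMO estimate holds in every bounded convex $C^1$ domain.

## 1. Introduction

Let $n\ge2$, $N\ge1$, $1<p<\infty$ and $A(P)=|P|^{p-2}P$. Let $\Omega\subset\mathbb R^n$ be bounded and open. For $F\in L^{p'}(\Omega;\mathbb R^{N\times n})$, let $u\in W^{1,p}_0(\Omega;\mathbb R^N)$ solve
$$\operatorname{div}A(\nabla u)=\operatorname{div}F .$$
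Write $\langle f\rangle_D$ for the mean of $f$ over $D$. The Campanato space $\mathcal L^\omega$ is defined by the seminorm
$$[f]_\omega=\sup_{x\in\Omega,\ r>0}\frac1{\omega(r)}\big\langle|f-\langle f\rangle_{\Omega\cap B_r(x)}|\big\rangle_{\Omega\cap B_r(x)} .$$
The choice $\omega\equiv1$ gives BMO. We ask for which $\Omega$ one has
$$[A(\nabla u)]_\omega\le C[F]_\omega\qquad\text{for all }F\in\mathcal L^\omega. \tag{S}$$

Throughout, $\omega:(0,\infty)\to(0,\infty)$ is continuous and nondecreasing, and
$$\omega(tr)\le c_\omega t^\gamma\omega(r)\qquad(t\ge1).$$
The exponent $\gamma\in(0,1)$ is assumed *admissible*: every $p$-harmonic map $v:\mathbb R^n\to\mathbb R^N$ with $\langle|\nabla v|^p\rangle_{B_R}=O(R^{\gamma p'})$ as $R\to\infty$ is affine.

Put $V(P)=|P|^{(p-2)/2}P$. For some $\alpha(n,N,p)>0$, $p$-harmonic maps satisfy $(\operatorname{osc}_{B_{\theta R}}V(\nabla v))^2\le C\theta^{2\alpha}\langle|\nabla v|^p\rangle_{B_R}$ for $\theta\le1/2$; see [2, §2]. Hence every $\gamma<\min\{1,2\alpha/p'\}$ is admissible. This is the range of the interior theory [2, 3] on which [1] relies.

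### Previous results

Set $\bar\omega(r)=\int_r^1\omega(\rho)\,d\rho/\rho$. Breit, Cianchi, Diening and Schwarzacher [1, Theorem 2.1] proved (S) when $\partial\Omega$ is locally the graph of a Lipschitz function with gradient in $\mathcal L^\sigma$, and $\sup_r\sigma\bar\omega/\omega$ is below an unspecified constant depending on $\Omega$. If $\bar\omega$ is bounded, they showed that finiteness of this supremum suffices. For $n=p=2$ they showed by an example that smallness cannot be dropped in general.

For linear equations with variable coefficients, Dong, Yang and Yang [4] proved the BMO estimate in Lipschitz domains with $\sigma(r)\log(1/r)\to0$. The modulus $\omega/\bar\omega$ also appears in Vasin's $T1$ theorem for restricted singular integrals [5]. I know of no weaker general hypothesis for (S), and of no characterization of the domains, even for the Laplacian.

### New results

For $x\in\partial\Omega$, let $\beta(x,r)$ be the least $t\in[0,1]$ for which some unit vector $\nu=\nu(x,r)$ satisfies
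$$\{y\in B_r(x):(y-x)\cdot\nu>tr\}\subset\Omega\cap B_r(x)\subset\{y:(y-x)\cdot\nu\ge-tr\}.$$
Call $\Omega$ *$\delta$-flat* if $\sup_x\beta(x,r)\le\delta$ for all small $r$. Every $C^1$ domain is $\delta$-flat for every $\delta>0$. A $\delta$-flat boundary need not be a graph.

Let $d(y)=\operatorname{dist}(y,\partial\Omega)$. Fix any scalar function $0\le h\in W^{1,p}_0(\Omega)\cap C(\overline\Omega)$ that vanishes on $\partial\Omega$ and is positive and $p$-harmonic in $\{y\in\Omega:d(y)<\rho_0\}$ for some $\rho_0>0$. An example is the capacitary function of $\{y\in\Omega: d(y)\ge\rho_0\}$. Extend $h$ by zero and define
$$s(x,r)=\frac1r\max_{\overline B_r(x)}h,\qquad g=s^{p-1},\qquad m(x,r)=g(x,r)\int_r^2\frac{\omega(\rho)}{g(x,\rho)}\frac{d\rho}\rho .$$

**Theorem 1.** *There is $\delta=\delta(n,N,p,\gamma,c_\omega)>0$ such that for every $\delta$-flat $\Omega$ the following are equivalent.*

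*(a) $A(\nabla u)\in\mathcal L^\omega$ whenever $F\in\mathcal L^\omega$.*

*(b) The estimate (S) holds.*

*(c) $\displaystyle\sup_{x\in\partial\Omega,\ 0<r\le1}\frac{\beta(x,r)\,m(x,r)}{\omega(r)}<\infty$.*

The weight $g$ can be computed from the geometry. Define
$$\varepsilon(x,r)=2\,\frac{\mathcal H^{n-1}(\Omega\cap\partial B_r(x))}{\mathcal H^{n-1}(\partial B_r(x))}-1,\qquad \beta^*(x,r)=\sup_{z\in\partial\Omega,\ |z-x|\le r,\ \rho\le r}\beta(z,\rho).$$

**Theorem 2.** *If $\Omega$ is $\delta$-flat, then for $x\in\partial\Omega$ and $0<r<R\le1$,*
$$\Big|\log\frac{g(x,r)}{g(x,R)}-\sqrt{p-1}\int_r^R\varepsilon(x,\rho)\frac{d\rho}\rho\Big|\le C_\Omega\Big(1+\int_r^R\beta^*(x,\rho)^2\frac{d\rho}\rho\Big).$$

So if $\sup_x\int_0^1\beta^*(x,\rho)^2\,d\rho/\rho<\infty$, one may replace $g$ in (c) by $\exp\big(\sqrt{p-1}\int_r^1\varepsilon\,d\rho/\rho\big)$. The criterion is then purely geometric.

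Next put
$$\ell(\Omega)=\limsup_{r\to0}\ \sup_{x\in\partial\Omega}\beta(x,r)\frac{\bar\omega(r)}{\omega(r)},\qquad \ell_*=\frac{|S^{n-1}|}{2|S^{n-2}|\sqrt{p-1}} .$$
For $n=2$ this gives $\ell_*=\pi/(2\sqrt{p-1})$.

**Theorem 3.** *(i) If $\ell(\Omega)<\ell_*$, then (S) holds. More generally, (S) holds if $\ell(\Omega)<\infty$ and either $\bar\omega$ is bounded or*
$$\limsup_{r\to0}\ \sup_{x\in\partial\Omega}\varepsilon(x,r)\frac{\bar\omega(r)}{\omega(r)}<\frac1{\sqrt{p-1}} .$$

*(ii) Suppose that $\bar\omega$ is unbounded and $\omega(2r)/\omega(r)\to1$ as $r\to0$; for instance, $\omega\equiv1$. For every $c\ge\ell_*$ there are a $C^1$ domain with $\ell(\Omega)=c$ and an $F\in\mathcal L^\omega$ such that $A(\nabla u)\notin\mathcal L^\omega$.*

**Corollary 4.** *The BMO estimate holds in every bounded convex $C^1$ domain, for all $n,N,p$.*

For the domains of [1], the John–Nirenberg and Morrey inequalities applied to the graph give $\beta(x,r)\le C_\Omega\sigma(r)$. Thus Theorem 3(i) contains both sufficient conditions of [1]. It removes the Lipschitz assumption, makes the smallness one-sided, and gives the best constant in every dimension and for every $p$. Corollary 4 covers domains with $\ell(\Omega)=\infty$. We make no claim about domains that are not $\delta$-flat.

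**Method.** We do not flatten the boundary. We approximate $u$ by the exact solutions $ah$, $a\in\mathbb R^N$, in the spirit of the higher-order boundary Harnack inequality of De Silva and Savin [6]. We use Simon's blow-up method [7], the shifted power functions of Diening and Ettwein [8], and blow-ups of $h$ as in the work of Lewis and Nyström [9]. For linear equations, formulas like that of Theorem 2 go back to Warschawski [10] and to Kozlov and Maz'ya [11].

## 2. Flat domains and the function $h$

Constants $C,c$ depend on $n,N,p,\gamma,c_\omega$ unless stated otherwise. The constant $C_\Omega$ may also depend on $\Omega,h,\omega$.

Put $\lambda=(1+\gamma)/2$ and $\kappa=\min\{1,(p-1)/8\}$. Fix $\eta>0$ and $\eta'=(p-1)\eta$ with
$$\eta+\eta'\le\tfrac12\min\{\gamma,1-\lambda,\kappa\},\qquad q_0\eta\le\tfrac12 .$$
Here $q_0=q_0(n,p)$ exceeds the finitely many powers to which $(r/d)^\eta$ is raised below. Note that $\gamma+\eta'\le\lambda$.

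Call a scale $r$ *$L$-regular* if $\beta(z,\rho)\le1/L$ for all $z\in\partial\Omega$ and $\rho\le Lr$, and $\rho_0\ge Lr$. We will fix a large $L$, depending on $n,N,p,\gamma,c_\omega$, and take $\delta=1/L$. The theorems are invariant under dilation, so we may assume that the scale $1$ is $L$-regular. The estimates of this section then hold for all radii up to a large fixed multiple of $1$.

For $x\in\partial\Omega$ write $D_r=\Omega\cap B_r(x)$ and $x_r=x+\frac r2\nu(x,r)$. We use three standard facts.

* **(G1)** Each of $D_r$ and $B_r(x)\setminus\Omega$ fills at least a quarter of $B_r(x)$.
* **(G2)** $\langle(r/d)^{1/2}\rangle_{D_r}\le C$.
* **(G3)** Each $y\in D_r$ is joined to $x_r$ by a unit-speed curve $y(t)$ in $\Omega$, of length at most $Cr$, with $d(y(t))\ge c(d(y)+t)$.

Property (G1) is immediate. Property (G3) holds because flat domains are NTA [12, Theorem 3.1]. For (G2), fix a small $t=t(n)$ and cover $\partial\Omega\cap B_r$ by $C(n)t^{1-n}\le t^{3/4-n}$ boundary balls of radius $tr$. Iteration gives $|D_r\cap\{d<\theta r\}|\le C\theta^{3/4}r^n$, which implies (G2).

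The curve in (G3) yields a *chain* of balls $B(y_i,d(y_i)/8)\subset D_{Kr}$, with $K=K(n)$. Consecutive balls overlap in a fixed proportion, and there are boundedly many of each dyadic size.

**Lemma 5.** *Suppose that $\langle|f-\langle f\rangle_B|\rangle_B\le\omega(\rho)$ for all $B=B_\rho(y)$ with $y\in\Omega$ and $\rho\le d(y)/2$. Then $\langle|f-\langle f\rangle_{D_r}|^q\rangle_{D_r}^{1/q}\le C_q\,\omega(r)$ for every $q<\infty$.*

*Proof.* The means of $f$ over the first and last balls of the chain from $y$ differ by at most $C\omega(r)\log(2r/d(y))$. Cover $D_r$ with bounded overlap by balls $B(y,d(y)/8)$. Apply the John–Nirenberg inequality on each ball and sum, using (G2). ∎

In particular $\mathcal L^\omega\subset L^{p'}(\Omega)$. Testing the equation with $u$ gives
$$\|A(\nabla u)\|_{p'}\le\|F-\langle F\rangle_\Omega\|_{p'}\le C_\Omega[F]_\omega. \tag{1}$$

Let $\mathbb H=\{y_n>0\}$.

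**Lemma 6.** *Suppose that the scale $1$ is $j$-regular for $(\Omega_j,h_j)$, that $0\in\partial\Omega_j$, $\nu_j(0,1)=e_n$ and $s_j(0,1)=1$. Then $\Omega_j\to\mathbb H$ locally, and $h_j\to(y_n)_+$ locally uniformly in $\mathbb R^n$ and in $C^2_{\rm loc}(\mathbb H)$.*

*Proof.* The convergence of the sets follows from the definition of $\beta$. We use the following estimates for positive $p$-harmonic functions vanishing on the boundary of an NTA domain [9, 13]:
$$\sup_{B_{2r}(x)}h\le Ch(x_r),\qquad \sup_{B_{\theta r}(x)}h\le C\theta^{c}\sup_{B_r(x)}h .$$
These are the Carleson estimate, combined with Harnack's inequality, and boundary Hölder continuity. With interior estimates, they give a subsequential locally uniform limit $h_\infty\ge0$. It is $p$-harmonic in $\mathbb H$, vanishes outside $\mathbb H$, and has maximum $1$ on $\overline B_1$.

The Carleson estimate and radial barriers give $h_\infty\approx y_nR^{-1}\max_{\overline B_R}h_\infty$ in $\mathbb H\cap B_{R/4}$. Evaluating at $e_n$ shows that $h_\infty$ grows linearly. Its odd reflection is therefore affine, so $h_\infty=(y_n)_+$.

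Interior $C^{1,\alpha}$ estimates give $C^1$ convergence. Since the limit gradient is nonzero, Schauder estimates give $C^2$ convergence. ∎

For large $L$, Lemma 6 has the following consequences. First, $2^{-\eta}\le s(x,\rho)/s(x,r)\le2^\eta$ for $r/2\le\rho\le r$. Hence
$$\tfrac12(\rho/r)^\eta\le s(x,\rho)/s(x,r)\le2(r/\rho)^\eta\qquad(\rho\le r). \tag{2}$$
Second, let $\hat y$ be a boundary point nearest to $y\in\Omega$, and put $d=d(y)$, $s=s(\hat y,d)$. Then
$$s/2\le|\nabla h|\le2s,\qquad h\le2ds,\qquad|D^2h|\le s/d\qquad\text{on }B_{3d/4}(y). \tag{3}$$
Third, $s(z,r)/s(x,r)\in[\frac12,2]$ for boundary points with $|z-x|\le2r$. Combining the three statements,
$$\tfrac18(d/r)^\eta\le|\nabla h|/s(x,r)\le8(r/d)^\eta\qquad\text{in }D_r. \tag{4}$$

Define $\tilde\beta(x,r)=r^\lambda+\sup_{\rho\ge r}(r/\rho)^\lambda\beta(x,\rho)$.

**Lemma 7.** *With $d=d(y)$, we have $|D^2h|\le C\tilde\beta(\hat y,d)\,s(\hat y,d)/d$ on $B_{d/2}(y)$.*

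*Proof.* Put $x=\hat y=0$ and
$$X(r)=\frac1{r\,s(0,r)}\min_{\xi\in\mathbb R^n}\sup_{z\in D_r}|h(z)-\xi\cdot z|\le1 .$$
We claim that, for a fixed small $\theta$,
$$X(\theta r)\le\tfrac12\theta^\lambda X(r)+C\beta(0,r). \tag{5}$$
Normalize $r=s(0,r)=1$ and $\nu=e_n$. Write $\beta=\beta(0,1)$ and $X=X(1)$.

For $|z'|\le3/4$, the ball of radius $1/20$ centred at $(z',-\beta-1/20)$ misses $\Omega$. Comparison with a radial $p$-harmonic function on the surrounding annulus gives $h\le\mu:=C\beta$ on $B_{3/4}\cap\{z_n\le\beta\}$.

Let $v$ be $p$-harmonic in the half-ball $D=B_{1/2}(\beta e_n)\cap\{z_n>\beta\}$, with boundary values $(h-\mu)_+$. Then $h-\mu\le v\le h$, and $v$ vanishes on the flat face. Reflect $v$ oddly. By Lemma 6, $v$ is uniformly close to $z_n-\beta$. Hence $|\nabla v-e_n|\le1/4$ on $B_{1/3}(\beta e_n)$, and $v$ has bounded derivatives of all orders on $B_{1/4}(\beta e_n)$.

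For each constant $k$, the function $v-k(z_n-\beta)$ solves the nondivergence equation with coefficients $\delta_{ij}+(p-2)v_iv_j/|\nabla v|^2$. Therefore
$$|D^2v|\le C\sup_D|v-k(z_n-\beta)|\qquad\text{on }B_{1/5}(\beta e_n).$$
Let $\xi$ be optimal for $X$; then $|\xi|\le C$. Evaluation on the flat face gives $|\xi'|\le C(X+\beta)$. Taking $k=\xi_n$, we obtain $|D^2v|\le C(X+\beta)$.

For $\beta\le\theta\le1/10$, Taylor's formula at $\beta e_n$ now gives
$$|h-\partial_nv(\beta e_n)z_n|\le C\theta^2X+C\beta\qquad\text{in }D_\theta .$$
(Where $z_n\le\beta$, both functions on the left are $O(\beta)$.) Divide by $\theta s(0,\theta)\ge\theta^{1+\eta}/2$ and choose $\theta$ small. This proves (5).

Iteration gives $X(r)\le C\tilde\beta(0,r)$. Finally apply the Schauder estimate to $h-\xi\cdot z$ on $B_{3d/4}(y)\subset D_{2d}$, with $\xi$ optimal for $X(2d)$. Its coefficients are controlled by (3). ∎

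## 3. Approximation by multiples of $h$

For $\mu,t\ge0$ put
$$\varphi_\mu(t)=(\mu+t)^{p-2}t^2,\qquad\Phi_\mu(t)=(\mu+t)^{p'-2}t^2 .$$
Let $W(P,Q)=(A(P)-A(Q))\cdot(P-Q)$. We use the following standard inequalities [8], [2, §2.1]:
$$W(P,Q)\approx|V(P)-V(Q)|^2\approx\varphi_{|Q|}(|P-Q|)\approx\Phi_{|A(Q)|}(|A(P)-A(Q)|), \tag{6}$$
$$tt'\le\theta\varphi_\mu(t)+C_\theta\Phi_{\mu^{p-1}}(t')\qquad(\theta>0). \tag{7}$$
Inequality (7) also holds with $\theta$ and $C_\theta$ interchanged. Moreover $\varphi_\mu(\tau t)/\varphi_\mu(t)$ lies between $\tau^2$ and $\tau^p$, and $\varphi_{\tau\mu}\le\max\{\tau,1/\tau\}^{|p-2|}\varphi_\mu$. The same holds for $\Phi$ with $p'$ in place of $p$.

We treat two situations together.

* **(B)** $x\in\partial\Omega$, $\mathbf h=h$, $a\in\mathbb R^{N\times1}$, $k=|\nabla h|$, $s(r)=s(x,r)$ and $g(r)=g(x,r)$.
* **(I)** $D_r=B_r(x)\subset\Omega$, $\mathbf h(y)=y-x$, $a\in\mathbb R^{N\times n}$ and $k=s=g=1$.

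In both cases $a\mathbf h$ is $p$-harmonic, $|a\nabla\mathbf h|=|a|k$, and $A(a\nabla\mathbf h)=A(a)k^{p-2}\nabla\mathbf h$. By (4) and (G2), the function $\Lambda=\max\{k/s(r),s(r)/k\}$ satisfies
$$\langle\Lambda^{q_0}\rangle_{D_r}\le C. \tag{8}$$
Define the excess $E(r,a)\ge0$ by
$$\Phi_{|A(a)|g(r)}\big(E(r,a)\big)=\langle W(\nabla u,a\nabla\mathbf h)\rangle_{D_r},\qquad E(r)=\inf_aE(r,a).$$
Note that $E(r,0)=\langle|\nabla u|^p\rangle_{D_r}^{1/p'}$ and $E(r,a)\le CE(R,a)$ for $r\le R\le2r$.

**Lemma 8.**

*(i) $\langle|A(\nabla u)-A(a\nabla\mathbf h)|\rangle_{D_r}\le CE(r,a)$.*

*(ii) $g(r)|A(a)-A(a')|\le C\big(E(r,a)+E(2r,a')\big)$.*

*(iii) $E(r,a')\le C\big(E(r,a)+g(r)|A(a)-A(a')|\big)$.*

*Proof.* Put $\mu=|A(a)|g(r)$, $q=\min\{2,p'\}$ and $Z=|A(\nabla u)-A(a\nabla\mathbf h)|$. For $T>0$,
$$Z/T\le1+\big(\Phi_\mu(Z)/\Phi_\mu(T)\big)^{1/q},\qquad\Phi_\mu(Z)\le C\Lambda^{|p-2|}W(\nabla u,a\nabla\mathbf h).$$
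Let $T\downarrow E(r,a)$ and use Hölder's inequality with (8). This proves (i). Part (ii) follows because $\langle k^{p-1}\rangle_{D_r}\ge cg(r)$.

For (iii), let $T$ be the expression in parentheses. Since $W(a\nabla\mathbf h,a'\nabla\mathbf h)=k^pW(a,a')$, (6) and (8) give $\langle W(\nabla u,a'\nabla\mathbf h)\rangle_{D_r}\le C\Phi_\mu(T)$. The shift $\mu'=|A(a')|g(r)$ satisfies $|\mu-\mu'|\le T$, so $\Phi_\mu(T)\approx\Phi_{\mu'}(T)$. ∎

**Lemma 9.** *There is $L$ with the following property. Suppose that $r$ is $L$-regular in case (B), or that $B_{Lr}(x)\subset\Omega$ in case (I). If $M>0$,*
$$E(\rho r)\le M\rho^\gamma\quad(1\le\rho\le L),\qquad\text{and}\qquad\omega(r)[F]_\omega\le M/L,$$
*then $E(r)\le M/(2c_\omega)$.*

*Proof.* Suppose there is a counterexample for each $L=j$. Rescale so that $x=0$ and $r=M=s_j(1)=1$, and in case (B) $\nu_j=e_n$. Subtract from $F_j$ its mean over $D_1$. By Lemma 5 and the John–Nirenberg inequality, $\|F_j\|_{L^q(D_R)}\to0$ for all $q,R<\infty$.

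By Lemma 6, $g_j(R)\to1$ and $\mathbf h_j\to\mathbf h_\infty$. Here $\mathbf h_\infty=(y_n)_+$ in case (B) and $\mathbf h_\infty=y$ in case (I). Let $O$ be $\mathbb H$ or $\mathbb R^n$, respectively.

Choose $a_j$ with $E_j(1,a_j)\le2$. Compare near-minimizers at consecutive dyadic scales by Lemma 8(ii), and then apply Lemma 8(iii). For $R=2^l$ and large $j$, using (2) and $\eta'\le\gamma/2$, we get
$$E_j(R,a_j)\le C\sum_{i=0}^l2^{i\gamma}\frac{g_j(2^l)}{g_j(2^i)}\le CR^\gamma. \tag{9}$$

*Step 1: compactness.* Set
$$t_j=(1+|a_j|)^{2-p},\qquad w_j=\frac{u_j-a_j\mathbf h_j}{t_j},\qquad\psi_j(t)=\frac{\varphi_{|a_j|}(t_jt)}{t_j}.$$
Then $\psi_j(1)\approx1$ and $\Phi_{|A(a_j)|}(1)\approx t_j$. In case (B), extend $w_j$ by zero. In case (I), add a constant to $u_j$ so that $w_j$ has mean zero on $B_1$. By (6) and (9),
$$\int_{D_R}\Lambda_j^{-|p-2|}\psi_j(|\nabla w_j|)\le C_R .$$

Let $p_0=\min\{2,p\}$, and fix $1<q_1<p_0<q_2$ with $1/q_1-1/q_2<1/n$. Put $\Psi_j=\psi_j^{1/p_0}$. By Hölder's inequality and (8), $\Psi_j(|\nabla w_j|)$ is bounded in $L^{q_1}(B_R)$. Since $\Psi_j(t)\ge ct$ for $t\ge1$, a subsequence of $w_j$ converges to some $w$, weakly in $W^{1,q_1}_{\rm loc}$ and almost everywhere. In case (B), $w=0$ outside $\mathbb H$.

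The functions $\Psi_j$ are uniformly doubling and $\Psi_j(t)/t$ is nondecreasing. So they are uniformly comparable to convex functions. On $B_2$ we have $|w_j(y)|\le C\int_{B_2}|\nabla w_j(z)||y-z|^{1-n}dz$. Jensen's inequality gives the same bound with $\Psi_j(|w_j|)$ and $\Psi_j(|\nabla w_j|)$. The Riesz potential estimate (see [14, Lemmas 7.12 and 7.16] for both facts) then shows that
$$\psi_j(|w_j|)\ \text{ is bounded in }L^{q_2/p_0}(B_2). \tag{10}$$

*Step 2: $w=b\,\mathbf h_\infty$ for a constant matrix $b$.*

Suppose first that $a_j\to a$, so that $t_j\to t>0$. By (6) and (9), $u_j$ converges weakly in $W^{1,p}_{\rm loc}$ to $v=a\mathbf h_\infty+tw$, and $\langle|\nabla v|^p\rangle_{B_R}=O(R^{\gamma p'})$. Testing with $\zeta(u_j-v)$, where $0\le\zeta\in C_c^\infty(O)$, gives $\int\zeta W(\nabla u_j,\nabla v)\to0$. Hence $v$ is $p$-harmonic in $O$. After odd reflection in case (B), admissibility of $\gamma$ shows that $v$ is affine. The claim follows.

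Suppose instead that $|a_j|\to\infty$. Put $\tau_j=t_j/|a_j|$, so that $\tau_j\to0$ and $|a_j|^{p-1}\tau_j\to1$. Along a subsequence, $Q_j=a_j\nabla\mathbf h_j/|a_j|$ converges locally uniformly in $O$ to a constant matrix $Q$ with $|Q|=1$. Also $\psi_j(t)\approx(1+\tau_jt)^{p-2}t^2$. For compact $S\subset O\cap B_R$, (9) gives
$$\limsup_j\int_S\psi_j(|\nabla w_j|)\le CR^{n+2\gamma},$$
with $C$ independent of $S$ and $R$. Using $t\le T+T\psi_j(t)/\psi_j(T)$ with $T=R^\gamma$, we deduce $\langle|\nabla w|\rangle_{B_R}\le CR^\gamma$.

For $|P|\approx1$, Taylor's formula and the growth of $A$ give
$$|A(P+Y)-A(P)-DA(P)Y|\le C(1+|Y|)^{p-2}|Y|^2. \tag{11}$$
Thus, on $S$,
$$A(\nabla u_j)-A(a_j\nabla\mathbf h_j)=|a_j|^{p-1}\tau_j\,DA(Q_j)\nabla w_j+O\big(\tau_j\psi_j(|\nabla w_j|)\big).$$
The left side has divergence $\operatorname{div}F_j$. In the limit, $\operatorname{div}(DA(Q)\nabla w)=0$ in $O$, where $DA(Q)Y=Y+(p-2)(Q\cdot Y)Q$ is positive definite.

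In case (B), $Q=\hat a\otimes e_n$ for a unit vector $\hat a$. The system is then $\Delta w+(p-2)(\hat a\cdot\partial_n^2w)\hat a=0$, which is preserved by odd reflection. In both cases we have an entire solution of an elliptic system with constant coefficients. Since $\gamma<1$, it is affine, and the claim follows.

*Step 3: contradiction.* Constants may now depend on $b$. Put $a_j'=a_j+t_jb$ and $z_j=w_j-b\mathbf h_j$. Then $u_j-a_j'\mathbf h_j=t_jz_j$, $z_j\to0$ almost everywhere, and $\Phi_{|A(a_j')|}(1)\approx t_j$.

Test the difference of the equations for $u_j$ and $a_j'\mathbf h_j$ with $\zeta^{\max\{2,p\}}t_jz_j$, where $\zeta$ is a cutoff between $B_1$ and $B_2$. Apply (7) pointwise with the shift $|a_j'|k_j$, and absorb terms using (6). This gives
$$\int_{D_1}W(\nabla u_j,a_j'\nabla\mathbf h_j)\le C\int_{D_2}\Lambda_j^{|p-2|}\Big(\varphi_{|a_j'|}(t_j|z_j|)+\Phi_{|A(a_j')|}(|F_j|)\Big).$$

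The function $\varphi_{|a_j'|}(t_j|z_j|)/t_j$ is at most $C(|z_j|^2+|z_j|^p)$, so it tends to zero almost everywhere. Since $|a'_j-a_j|\le Ct_j$, it is also at most $C(1+\psi_j(|w_j|))$. By (10), it tends to zero in $L^q(D_2)$ for every $q<q_2/p_0$. Further, $\Phi_{|A(a_j')|}(|F_j|)/t_j\le C(|F_j|^2+|F_j|^{p'})$ tends to zero in $L^2(D_2)$.

By (8), the right side of the last display is therefore $o(t_j)$. Hence $E_j(1,a_j')\to0$, a contradiction. ∎

**Proposition 10.** *In case (B) with $R\le1$, and in case (I) with $B_R(x)\subset\Omega$,*
$$\frac{E(r)}{\omega(r)}\le C\Big(\frac{E(R)}{\omega(R)}+[F]_\omega\Big)\qquad(0<r\le R).$$

*Proof.* For $r_*>0$, the number $S=\sup_{r_*\le r\le R}E(r)/\omega(r)$ is finite. For $r_*\le r\le R/L$, apply Lemma 9 with $M=\omega(r)(c_\omega S+L[F]_\omega)$. This gives $E(r)/\omega(r)\le S/2+L[F]_\omega$. For $r\ge R/L$ we have $E(r)/\omega(r)\le CE(R)/\omega(R)$. Absorb $S/2$ and let $r_*\to0$. ∎

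## 4. Proof of Theorem 1: (c) implies (b)

Normalize $[F]_\omega=1$. By (1) and Proposition 10, $E(r)\le C_\Omega\omega(r)$ at every boundary point. Choose near-minimizers at the radii $2^ir\le1$, taking $a=0$ at the largest one. Summing Lemma 8(ii), we find $a=a(x,r)\in\mathbb R^N$ with
$$E(r,a)\le C_\Omega\omega(r),\qquad|A(a)|\,g(x,r)\le C_\Omega m(x,r). \tag{12}$$
This holds in every $\delta$-flat domain.

Next, for $r\le\rho\le1$, split the integral defining $m(x,r)$ at $\rho$. By (2) and the bound $\omega(\rho)\le Cm(x,\rho)$, we get $m(x,r)\le C(\rho/r)^{\eta'}m(x,\rho)$. Hence
$$\Big(\frac r\rho\Big)^\lambda\frac{\omega(\rho)}{m(x,\rho)}\le C\frac{\omega(r)}{m(x,r)} .$$
Since $m(x,1)\approx\omega(1)$, condition (c) implies
$$\tilde\beta(x,r)\,m(x,r)\le C_\Omega\omega(r). \tag{13}$$

Let $y\in\Omega$ with $d=d(y)\le1/2$. Put $x=\hat y$, $a=a(x,2d)$, $P=a\nabla h(y)$ and $B=B_{d/2}(y)$. Then $|A(P)|\approx|A(a)|g(x,2d)$. By Lemma 7, (12) and (13),
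$$|A(a\nabla h)-A(P)|\le C|A(a)|\,g(x,2d)\,\tilde\beta(x,d)\le C_\Omega\omega(d)\qquad\text{on }B .$$
With (6) and (12), this gives
$$\langle W(\nabla u,P)\rangle_B\le C_\Omega\Phi_{|A(P)|}(\omega(d)).$$
So the interior excess at $y$ satisfies $E(d/2)\le C_\Omega\omega(d)$. For $d>1/2$ the same bound follows from (1).

Proposition 10 in case (I) and Lemma 8(i) now bound the mean oscillation of $A(\nabla u)$ on $B_\rho(y)$ by $C_\Omega\omega(\rho)$ for all $\rho\le d(y)/2$. Lemma 5 extends this to small boundary balls. A ball $B_\rho(y)$ with $\rho>d(y)/2$ lies in $B_{3\rho}(\hat y)$, and large balls are handled by (1). This proves (S). ∎

## 5. Proof of Theorem 1: (a) implies (c)

Since (b) trivially implies (a), this step completes the proof. We may take $N=1$, because the other components can be set to zero.

**Lemma 11.** *Let $u\in W^{1,p}(\Omega)\cap C(\overline\Omega)$ vanish on $\partial\Omega$, and let $[A(\nabla u)]_\omega\le1$. Then $\beta(x,r)\langle|A(\nabla u)|\rangle_{D_r}\le C\omega(r)$ for $r\le1$.*

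*Proof.* Define $P$ by $A(P)=\langle A(\nabla u)\rangle_{D_{Kr}}$. We may assume that $t=\omega(r)/|A(P)|$ is small, since $\beta\le1$. Put $Z=|A(\nabla u)-A(P)|/\omega(r)$. Then
$$|\nabla u-P|\le C|P|\,tZ(1+tZ)^{p'-2}.$$
Lemma 5 therefore gives $\langle|\nabla u-P|^{2n}\rangle_{D_{Kr}}^{1/(2n)}\le Ct|P|$.

Apply Morrey's inequality on the balls of a chain and sum the resulting geometric series. We obtain $|u(y)-P\cdot(y-x)|\le Ctr|P|$ on $\overline\Omega\cap B_r(x)$. Hence $\partial\Omega\cap B_r(x)$ lies within $Ctr$ of a hyperplane through $x$. By (G1), one of the two remaining caps lies in $\Omega$ and the other lies outside. Thus $\beta(x,r)\le Ct$, which proves the lemma. ∎

Suppose that (c) fails. Choose $z_k\in\partial\Omega$ and $r_k$ with
$$\beta(z_k,r_k)\,m(z_k,r_k)\ge4^k\omega(r_k).$$
Necessarily $r_k\to0$. In the rest of this section constants may depend on $\Omega,h,\omega$, but not on $k$.

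*The weight.* Put $\rho_k=|y-z_k|$ and $\alpha_{k,i}=\omega(2^{-i})/g(z_k,2^{-i})$. Define
$$\Theta_k(y)=\sum_{i\ge0}\alpha_{k,i}(1+4^i\rho_k^2)^{-\kappa/2},\qquad\Theta=\sum_{k\ge1}2^{-k}\Theta_k .$$
By (2), $c\,2^{-\lambda(j-i)}\le\alpha_{k,j}/\alpha_{k,i}\le C2^{\eta'(j-i)}$ for $j\ge i$. The function $\chi_i=(1+4^i\rho_k^2)^{-\kappa/2}$ satisfies $\rho_k|\nabla\chi_i|\le\kappa\chi_i$ and
$$\rho_k|\nabla\chi_i|+\rho_k^2|D^2\chi_i|\le C\min\{(2^i\rho_k)^2,(2^i\rho_k)^{-\kappa}\}.$$
Since $\eta'\le\kappa/2$ and $d\le\rho_k$, summation shows that $\Theta$ is smooth in $\Omega$ and
$$c\le\Theta\le Cd^{-\eta'},\qquad d|\nabla\Theta|\le\kappa\Theta,\qquad|\nabla\Theta_k|+d|D^2\Theta_k|\le\frac{C\omega(\rho_k)}{\rho_k\,g(z_k,\rho_k)}. \tag{14}$$
Moreover,
$$\Theta\ge c\,2^{-k}\,m(z_k,r_k)/g(z_k,r_k)\qquad\text{on }\Omega\cap B_{r_k}(z_k). \tag{15}$$

*The solution.* On $\Omega\cap\{d<1\}$ put $U=\Theta^{1/(p-1)}h$. Then
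$$A(\nabla U)=\Theta A(\nabla h+\xi),\qquad\xi=\frac{h\nabla\Theta}{(p-1)\Theta}.$$
By (3), (14) and the choice of $\kappa$, we have $|\xi|\le|\nabla h|/2$ and
$$|\xi|/d+|\nabla\xi|\le C|\nabla h|\big(|\nabla\Theta|+d|D^2\Theta|\big)/\Theta .$$
Now use $\operatorname{div}A(\nabla h)=0$ and $|D^2h|\le C|\nabla h|/d$, and then (4) and (14). We obtain
$$|\operatorname{div}A(\nabla U)|\le C|\nabla h|^{p-1}\big(|\nabla\Theta|+d|D^2\Theta|\big)\le C\sum_k2^{-k}f_k,\qquad f_k=\frac{\omega(\rho_k)}{\rho_k}\Big(\frac{\rho_k}d\Big)^{\eta'}.$$
Also $U\le Cd^{1-2\eta}$ and $|\nabla U|\le Cd^{-2\eta}\in L^p$.

Choose $t_0>0$ with $U\ge2t_0$ on $\{1/2\le d<1\}$. Let $\zeta\ge0$ be smooth, equal to $1$ on $[0,t_0]$ and to $0$ on $[2t_0,\infty)$. Put $u=\int_0^U\zeta(t)^{1/(p-1)}dt$, extended by a constant to $\{d\ge1\}$. Then $u\in W^{1,p}_0(\Omega)\cap C(\overline\Omega)$, and $u=U$ near $\partial\Omega$. The field $A(\nabla u)=\zeta(U)A(\nabla U)$ is smooth in $\Omega$. Its divergence $f$, extended by zero, satisfies $|f|\le C\sum2^{-k}f_k$ in $\Omega$.

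*The datum.* Since $\gamma+\eta'<1$, for every $t>0$ we have
$$f_k\le C\frac{\omega(t)}t\Big(1+\frac t{\rho_k}\Big)\Big(\frac td\Big)^{\eta'}.$$
Hölder's inequality with exponents $3/2$ and $3$, together with (G2), gives $\int_{B_t}|f|\le C\omega(t)t^{n-1}$ for every ball $B_t\subset\mathbb R^n$.

Let $F$ be the gradient of the Newtonian potential of $f$, with the sign chosen so that $\operatorname{div}F=f$. Splitting $f$ into dyadic annuli gives
$$\langle|F-\langle F\rangle_{B_t}|\rangle_{B_t}\le Ct\sum_{l\ge1}(2^lt)^{-n}\int_{B_{2^lt}}|f|\le C\sum_{l\ge1}2^{-l}\omega(2^lt)\le C\omega(t).$$
So $F\in\mathcal L^\omega$, and $u$ is the corresponding solution.

By (4) and (15), for large $k$,
$$\beta(z_k,r_k)\,\langle|A(\nabla u)|\rangle_{\Omega\cap B_{r_k}(z_k)}\ge c\,2^k\omega(r_k).$$
Lemma 11 shows that $A(\nabla u)\notin\mathcal L^\omega$. Thus (a) fails. ∎

## 6. Proof of Theorem 2

Take $x=0$. For a unit vector $\nu$ put
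$$L_\nu=\Delta+(p-2)\partial_\nu^2,\qquad|y|_\nu^2=|y|^2-(y\cdot\nu)^2+\frac{(y\cdot\nu)^2}{p-1}.$$
Fix a smooth function $\Gamma$ on $[0,\infty)$, constant near $0$, with $\Gamma(t)=t^{-n}$ for $t\ge1$. Put $\Gamma_r(t)=r^{-n}\Gamma(t/r)$ and
$$J(r,\nu)=-\int h\;L_\nu\big[(y\cdot\nu)\Gamma_r(|y|_\nu)\big]\,dy .$$
The function $(y\cdot\nu)|y|_\nu^{-n}$ is a multiple of the Poisson kernel of $L_\nu$. So the kernel of $J$ is supported in $B_{K_0r}$, with $K_0=K_0(p)\ge1$. It is also odd.

If $h$ is replaced by $(y\cdot e)_+$, symmetry shows that $J=c_0\,e\cdot\nu$. To compute $c_0$, take $e=\nu=e_n$, substitute $y'=z'$, $y_n=\sqrt{p-1}\,z_n$, and use Green's formula:
$$c_0=-(p-1)^{3/2}\,\Gamma'(1)\int_{S^{n-1}\cap\mathbb H}z_n^2=\tfrac12(p-1)^{3/2}|S^{n-1}| .$$

For a large $K_1=K_1(n,p)$ define
$$b(r)=r^\lambda+\sum_{l\ge0}2^{-l\lambda}\beta^*(0,2^lK_1r).$$
Then $\tilde\beta(z,\rho)\le Cb(r)$ whenever $|z|,\rho\le K_1r$. Since $\beta^*$ is nondecreasing and at most $1$, the Cauchy–Schwarz inequality gives
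$$\sum_{r\le2^{-i}\le R}b(2^{-i})^2\le C+C\int_r^R\beta^*(0,\rho)^2\frac{d\rho}\rho. \tag{16}$$
Scales bounded below contribute only a constant to Theorem 2. So we may assume that $b=b(r)\le C\delta$ is small.

Put $\xi_r=\nabla h(x_r)$ and $\nu_r=\xi_r/|\xi_r|$; then $|\xi_r|\approx s(0,r)$. Along the curves (G3), Lemma 7, (3) and (4) give $|D^2h|\le Cb|\xi_r|(r/d)^\eta/d$. Integrating twice along these curves yields
$$|\nabla h-\xi_r|\le Cb|\xi_r|(r/d)^\eta,\qquad|h-\xi_r\cdot y|\le Cb|\xi_r|r\qquad\text{in }D_{K_0r}. \tag{17}$$
By (17), the positivity of $h$ and (G1), the sets $\Omega$ and $\{y\cdot\nu_r>0\}$ differ in $B_{K_0r}$ only within the slab $|y\cdot\nu_r|\le Cbr$. Hence
$$J_r:=J(r,\nu_r)=|\xi_r|(c_0+O(b))\approx s(0,r).$$

We claim that
$$\log\frac{J_{r/2}}{J_r}=\frac{p-1}{c_0}\int\big(\mathbf 1_\Omega-\tfrac12\big)(\Gamma_{r/2}-\Gamma_r)(|y|)\,dy+O(b^2). \tag{18}$$
Normalize $r=1$ and $\xi_r=e_n$. Then $|\nu_{1/2}-e_n|\le Cb$, and $h=(y_n)_++O(b)$ in $B_{K_0}$. The kernel is smooth in $\nu$, so
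$$J_{1/2}-J(\tfrac12,e_n)=c_0(e_n\cdot\nu_{1/2}-1)+O(b^2)=O(b^2).$$

Put $w=h-y_n$ and $\theta=(\Gamma_{1/2}-\Gamma_1)(|y|_{e_n})$, which has compact support. Integration by parts gives
$$J(\tfrac12,e_n)-J_1=(p-1)\int_\Omega\partial_n(y_n\theta)+\int_\Omega DA(e_n)\nabla w\cdot\nabla(y_n\theta).$$
In the last integral write $y_n\theta=h\theta-w\theta$. The part with $w\theta$ is $O(b^2)$, by (17) and (G2). For the part with $h\theta$, note that $h\theta$ is an admissible test function, so
$$\int_\Omega(A(\nabla h)-e_n)\cdot\nabla(h\theta)=0 .$$
By (11), that part is bounded by $C\int_{D_{K_0}}(1+|\nabla w|)^{p-1}|\nabla w|^2\le Cb^2$.

Finally, $\int_\Omega\partial_n(y_n\theta)=\int(\mathbf 1_\Omega-\mathbf 1_{\mathbb H})\partial_n(y_n\theta)$. This integrand is supported in a slab of volume $O(b)$, on which $\partial_n(y_n\theta)=(\Gamma_{1/2}-\Gamma_1)(|y|)+O(b)$. Against a radial function, $\mathbf 1_{\mathbb H}$ may be replaced by $\frac12$. The main term is $O(b)$, so dividing by $J_1=c_0+O(b)$ and taking logarithms proves (18).

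Now sum (18) over the dyadic scales between $r$ and $R$, which we may assume dyadic. The kernels telescope, and
$$\int\big(\mathbf 1_\Omega-\tfrac12\big)(\Gamma_r-\Gamma_R)(|y|)\,dy=\frac{|S^{n-1}|}2\int_r^R\varepsilon(0,\rho)\frac{d\rho}\rho+O(1).$$
Thus the coefficient of $\int\varepsilon\,d\rho/\rho$ in $\log(s(0,r)/s(0,R))$ is $(p-1)^{-1/2}$. Multiply by $p-1$ and use (16). ∎

## 7. Proofs of Theorem 3 and Corollary 4

In this section constants may depend on $\Omega,h,\omega$. Put $k_n=2|S^{n-2}|/|S^{n-1}|$, so that $\ell_*=1/(k_n\sqrt{p-1})$. The area of a spherical band gives
$$\varepsilon(x,r)\le k_n\arcsin\beta(x,r). \tag{19}$$
Put $\sigma_0=\omega/\bar\omega$. It is nondecreasing, and
$$\sigma_0(r)=-r(\log\bar\omega)'(r)\le1/\log(1/r).$$

**Proof of Theorem 3(i).** By (19), it suffices to prove the general statement. As $\ell(\Omega)<\infty$, we have $\beta^*(x,r)\le C\sigma_0(r)$ for small $r$. So $\Omega$ is $\delta$-flat, and the error in Theorem 2 is bounded.

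Suppose that $\sqrt{p-1}\,\varepsilon\le\vartheta\sigma_0$ for $r\le r_1$, where $0<\vartheta<1$. Theorem 2 gives $g(x,r)/g(x,\rho)\le C(\bar\omega(r)/\bar\omega(\rho))^\vartheta$ for $r\le\rho\le r_1$. Therefore
$$m(x,r)\le C\bar\omega(r)^\vartheta\Big(1+\int_r^{r_1}\omega\,\bar\omega^{-\vartheta}\frac{d\rho}\rho\Big)\le C\bar\omega(r).$$
If $\bar\omega$ is bounded, the same calculation works for any finite $\vartheta$, and (19) supplies one. In both cases (c) holds. ∎

**Proof of Theorem 3(ii).** Under the assumptions, $\sigma_0(2r)/\sigma_0(r)\to1$. Let $\sigma$ be a mollification of $\sigma_0$ in the variable $\log r$. Then $\sigma$ is nondecreasing and, for a fixed small $r_1$ and $r\to0$,
$$\sigma\sim\sigma_0,\qquad|r\sigma'|+|r^2\sigma''|=o(\sigma),\qquad\int_r^{r_1}\sigma\frac{d\rho}\rho=\log\bar\omega(r)+O(1).$$
Let $\Omega$ be a bounded domain, smooth away from $0$, and given near $0$ by
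$$y_n>\psi(y')=-c\,|y'|\,\sigma(|y'|).$$
It is a $C^1$ domain. Its boundary meets $\partial B_r$ at latitude $-c\sigma(r)+O(\sigma(r)^3)$. Hence $\varepsilon(0,r)=k_nc\,\sigma(r)+O(\sigma(r)^3)$, and (19) gives $\beta(0,r)\ge(c-o(1))\sigma(r)$.

For the upper bound on $\beta$, fix a large $T$.

* If $|x'|\le Tr$, the Lipschitz constant of $\psi$ on $\{|y'|\le(T+1)r\}$ gives $\beta(x,r)\le(c+o(1))\sigma(r)$.
* If $Tr\le|x'|\le r_1$, the tangent plane gives $\beta(x,r)\le Cr\sigma(|x'|)/|x'|\le C\sigma(Tr)/T\le c\sigma(r)$ for small $r$. Here we used that $\sigma(t)/t$ decreases for small $t$.
* On the rest of the boundary, $\beta(x,r)=O(r)=o(\sigma(r))$.

Thus $\ell(\Omega)=c$. By Theorem 2, $g(0,r)\approx\bar\omega(r)^\vartheta$ with $\vartheta=c/\ell_*\ge1$. Consequently
$$\frac{\beta(0,r)\,m(0,r)}{\omega(r)}\ge C^{-1}\,\bar\omega(r)^{\vartheta-1}\int_r^{r_1}\omega\,\bar\omega^{-\vartheta}\frac{d\rho}\rho\longrightarrow\infty .$$
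For $\vartheta=1$ the right side grows like $\log\bar\omega(r)$. So (c) fails, and Theorem 1 provides $F$. ∎

**Proof of Corollary 4.** Near $x=0\in\partial\Omega$, write $\Omega$ as the epigraph of a convex function $\psi\ge0$ over its tangent plane. The function $\tau(r)=r^{-1}\max_{|y'|\le r}\psi$ is nondecreasing and tends to $0$ as $r\to0$, uniformly in $x$. Convexity gives
$$\beta(0,r)\le\tau(r),\qquad\beta^*(0,r)\le2\tau(4r).$$

Choose $|z'|=r/4$ with $\psi(z')=\tau(r/4)\,r/4$, and let $\xi=\nabla\psi(z')$. Then $|\xi|\ge\tau(r/4)$. The supporting plane at $z'$ shows that $\psi(y')\ge\tau(r/4)\,r/4$ whenever $y'\cdot\xi\ge|\xi|r/2$. So $\Omega$ misses the lower half of $\partial B_r$ and a further fraction $c\tau(r/4)$ of that sphere. That is, $\varepsilon(0,r)\le-c\tau(r/4)$.

For $r<R\le r_1$, with $r_1$ small, Theorem 2 now gives
$$\log\frac{g(0,r)}{g(0,R)}\le C-\int_r^R(c\tau-C\tau^2)\frac{d\rho}\rho\le C-\frac c2\,\tau(r)\log\frac Rr .$$
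With $\omega\equiv1$ we conclude that
$$\beta(0,r)\,m(0,r)\le C\tau(r)\int_r^2\Big(\frac r\rho\Big)^{c\tau(r)/2}\frac{d\rho}\rho\le C,$$
uniformly in the boundary point. Theorem 1 applies. ∎
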